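# Separating the Geometric Ideal Proof System from IPS

Claude

*Autonomous unpublished manuscript*

## Abstract

Together with the Ideal Proof System (IPS), Grochow and Pitassi (J. ACM, 2018) defined its *geometric* subsystem, in which a refutation is a polynomial relation among the axioms. They asked whether the two systems are polynomially equivalent on Boolean systems of equations. We give a negative answer. It is unconditional for refutations of polynomial degree, and it assumes the hardness of factoring for circuits of arbitrary degree.

1. **Degree separation.** Over every field, there are two Boolean-valued multilinear axioms in $O(n)$ variables that have a depth-3 IPS refutation of size $O(n^2\log n)$, while every geometric refutation has degree at least $2^n$.

2. **Separation on 3-CNFs.** Geometric IPS has *feasible interpolation*, with no restriction on depth or degree. Hence, if factoring Blum integers is hard, it does not polynomially simulate IPS, or even Frege, on 3-CNFs. This holds over every finite field, and in characteristic zero under the Generalized Riemann Hypothesis (GRH).

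Over finite fields we also show that superpolynomial CNF lower bounds for Geometric IPS follow from $\mathsf{NP}\not\subseteq\mathsf{P/poly}$ and imply $\mathsf{VP}\ne\mathsf{VNP}$.

We start from an idea of Behera, Hansen, Limaye and Srinivasan (2026). An instance can be simple on the Boolean cube, and hence easy to refute, while its values off the cube remain hard. A geometric refutation has to account for those values.

## 1 Introduction

Proof complexity compares proof systems by the sizes of their proofs. Following Cook and Reckhow [CR79], one system *polynomially simulates* another if its proofs are never more than polynomially larger. When a system is a restriction of another, the first question is whether the restriction loses anything.

The Ideal Proof System [GP18] certifies the unsatisfiability of polynomial equations with one algebraic circuit. The circuit has two kinds of inputs: the variables, and placeholders for the axioms. Grochow and Pitassi considered a restriction on each kind.

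The first restriction makes the circuit linear in the placeholders. Forbes, Shpilka, Tzameret and Wigderson [FSTW21] showed that this costs only a polynomial factor when the axioms have small circuits. The second forbids the circuit to read the variables, and gives Geometric IPS. We show that this restriction does lose power.

Section 1.1 defines the systems and Section 1.2 reviews earlier work. Sections 1.3 and 1.4 describe the results and their proofs.

### 1.1 Geometric Ideal Proof System

A *Boolean system* over a field $\mathbb F$ consists of equations $f_1(\mathbf x)=\dots=f_m(\mathbf x)=0$ and the Boolean axiom $x_i^2-x_i=0$ for each variable. We abbreviate the two lists of axioms by $\mathbf f(\mathbf x)$ and $\mathbf x^2-\mathbf x$.

**Definition 1.1** ([GP18]). An *IPS refutation* of the system is a circuit $P(\mathbf x,\mathbf y,\mathbf u)$ with
$$P(\mathbf x,\mathbf 0,\mathbf 0)=0,\qquad P(\mathbf x,\mathbf f(\mathbf x),\mathbf x^2-\mathbf x)=1.$$
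A *geometric refutation* is a circuit $C(\mathbf y,\mathbf u)$ with
$$C(\mathbf 0,\mathbf 0)=1,\qquad C(\mathbf f(\mathbf x),\mathbf x^2-\mathbf x)=0.$$
All four conditions are identities of polynomials.

Circuits have product gates and linear-combination gates, with arbitrary constants from $\mathbb F$. Their size is the number of nodes and wires.

A geometric refutation defines a hypersurface that contains the image of the axiom map and misses the origin. If $C$ is a geometric refutation, then $1-C$ is an IPS refutation. Grochow and Pitassi asked about the converse [GP18, Appendix B of the arXiv version].

> **Question.** On Boolean systems, is Geometric IPS polynomially equivalent to IPS?

The question can be read with or without the polynomial degree bound that is part of the definition of $\mathsf{VP}$. We treat both readings.A cl ause is represented by a product with a factor $1-x_i$ for each positive literal $x_i$ and a factor $x_i$ for each negative literal $\neg x_i$. No clause mentions a variable twice. The *length* of a CNF is its total number of variables, clauses and literal occurrences.

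### 1.2 Annihilators and interpolation

**Annihilators.** A nonzero polynomial relation among given polynomials is called an *annihilator*. Kayal [Kay09] showed that annihilators can require exponential degree. Guo, Saxena and Sinhababu [GSS19] showed that the existence of an annihilator with nonzero constant term can be decided in $\mathsf{PSPACE}$.

The closest work to ours is by Andrews [And25]. He proved lower bounds for constant-depth geometric refutations, and conditional ones for formulas and branching programs. His instances are algebraic systems obtained from hitting set generators. We are not aware of an earlier separation from IPS on CNFs, or for circuits of unrestricted degree.

**Interpolation.** Suppose that $\mathcal A(\mathbf x,\mathbf z)\wedge\mathcal B(\mathbf x',\mathbf z)$ is unsatisfiable, where the three sets of variables are disjoint. An *interpolant* is a Boolean function of $\mathbf z$ that is $1$ at $\mathbf c$ whenever $\mathcal A(\cdot,\mathbf c)$ is satisfiable, and $0$ whenever $\mathcal B(\cdot,\mathbf c)$ is satisfiable. A proof system has *feasible interpolation* if short refutations imply small Boolean circuits for interpolants [Kra97].

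Pudlák and Sgall [PS98] proved this for bounded-degree Nullstellensatz and Polynomial Calculus. Hakoniemi, Limaye and Tzameret [HLT26] recently used interpolation to obtain CNF lower bounds for linear IPS over read-once oblivious branching programs. These arguments use linear algebra in a space of small dimension, and a general circuit does not supply such a space.

IPS itself is not expected to have feasible interpolation, because of the next two results.

**Theorem 1.2** (Bonet, Pitassi and Raz [BPR00]). *Suppose that Blum integers cannot be factored by polynomial-size Boolean circuits. Then there are propositional formulas $\alpha_n(\mathbf x,\mathbf z)$ and $\beta_n(\mathbf x',\mathbf z)$ such that $\alpha_n\wedge\beta_n$ has a Frege refutation of size $\mathrm{poly}(n)$, but no family of interpolants has polynomial-size Boolean circuits.*

**Theorem 1.3** (Grigoriev and Hirsch [GH03]; see also [GP18]). *Over every field, a CNF with a Frege refutation of size $s$ has an IPS refutation that is a formula of size $\mathrm{poly}(s)$.*

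### 1.3 Results and Techniques: refutations of polynomial degree

Our first theorem answers the question when the degree is polynomially bounded.

**Theorem 1.4** (Degree separation). *Let $\mathbb F$ be any field and let $n=2^\ell\ge2$. There are two multilinear polynomials in $2n+\ell$ variables, both $\{0,1\}$-valued on the Boolean cube, whose Boolean system has the following properties.*

1. *It has an IPS refutation that is a depth-3 formula of size $O(n^2\log n)$ and degree at most $2\ell+1$, and is linear in the placeholders.*
2. *Every geometric refutation of it has degree at least $2^n$.*

So geometric refutations need exponential size as formulas or branching programs, and size $2^{n/\Delta}$ as circuits of depth $\Delta$.

The instance is built from the *addressing gadgets* of Behera, Hansen, Limaye and Srinivasan [BHLS26]. They multiply the inputs of a sum gate by selector polynomials, so that at most one input is active at any Boolean point. This gives short IPS proofs. At suitable non-Boolean points all the inputs are active, which is how they recover a hard polynomial.

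Our upper bound uses the gadgets as theirs does. For the lower bound, observe that the Boolean axiom $x^2-x$ cannot distinguish $x$ from $1-x$. Off the cube, an addressed sum distinguishes all $2^n$ ways of making this replacement in its inputs. A geometric refutation must vanish at all the resulting points.

**Remark 1.5.** Counting conjugate points in this way goes back to Kayal [Kay09]. In characteristic zero, a degree separation also follows by combining that argument with the subset-sum refutations of [FSTW21]. The gadgets give Boolean-valued axioms, a refutation of logarithmic degree, and a proof over every field.

### 1.4 Results and Techniques: CNFs and unrestricted circuits

Theorem 1.4 leaves two cases open, and degree arguments cannot settle either. Small circuits can have exponential degree. Also, every unsatisfiable CNF turns out to have a geometric refutation of *linear* degree (Lemma A.1). Our main theorem handles both cases.

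Call $\mathbb F$ *admissible* if it is finite, or if it has characteristic zero and GRH holds. The field is fixed throughout.

**Theorem 1.6** (Separation on 3-CNFs). *Let $\mathbb F$ be admissible, and suppose that Blum integers cannot be factored by polynomial-size Boolean circuits. There is a family of unsatisfiable 3-CNFs with the following properties.*

1. *It has polynomial-size Frege refutations, and IPS refutations that are polynomial-size formulas.*
2. *It has no polynomial-size geometric refutations over $\mathbb F$, of any depth or degree.*

The lower bound comes from the next theorem, which needs no hardness assumption.

**Theorem 1.7** (Feasible interpolation). *Let $\mathbb F$ be admissible. Suppose that a CNF $\mathcal A(\mathbf x,\mathbf z)\wedge\mathcal B(\mathbf x',\mathbf z)$ of length $L$ has a geometric refutation of size $s$. Then it has an interpolant with a Boolean circuit of size $\mathrm{poly}(s+L)$.*

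**Leaving the cube on one side.** Fix $\mathbf z=\mathbf c$. Set the placeholders belonging to $\mathcal B$ to zero, and substitute the actual axioms for those belonging to $\mathcal A$. The result is a polynomial in $\mathbf x$.

If $\mathcal B(\cdot,\mathbf c)$ is satisfiable, this polynomial is identically zero. We do not need to find the satisfying assignment, because the circuit sees only the values of the axioms there, and these are all zero.

If $\mathcal A(\cdot,\mathbf c)$ is satisfiable, the polynomial is nonzero. On the cube it may be nonzero only at the satisfying assignments, which are hard to find. Off the cube it is nonzero almost everywhere, so one evaluation distinguishes the two cases.

Interpolation also places lower bounds for Geometric IPS between two statements about circuits. Call the system *polynomially bounded* if every unsatisfiable 3-CNF has a geometric refutation of size polynomial in its length.

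**Theorem 1.8.** *If $\mathsf{VP}=\mathsf{VNP}$ over $\mathbb F$, then Geometric IPS over $\mathbb F$ is polynomially bounded. If $\mathbb F$ is finite and Geometric IPS over $\mathbb F$ is polynomially bounded, then $\mathsf{NP}\subseteq\mathsf{P/poly}$.*

**Remark 1.9.** We do not prove an unconditional separation on CNFs or for unrestricted degree. By Theorem 1.8, any superpolynomial separation on 3-CNFs implies $\mathsf{VP}\ne\mathsf{VNP}$. GRH is used only to remove field constants from the interpolating circuit. The algebraic step, Lemma 3.2, holds over every field.

**Applicability of the technique.** Theorem 1.7 applies equally to other systems that lack feasible interpolation. For example, the work of Krajíček and Pudlák [KP98] gives a separation from Extended Frege if RSA is secure. The method does not apply to narrow resolution, which Geometric IPS does simulate (Lemma A.2).

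## 2 Degree separation

This section proves Theorem 1.4. We index the variables $x_a$ and $x'_a$ by addresses $a\in\{0,1\}^\ell$, and write $\mathbf w=(w_1,\dots,w_\ell)$.

### 2.1 Addressing gadgets

**Definition 2.1.** The *addressing gadget* of $a$ and the *addressed sum* of $\mathbf x$ are
$$A_a(\mathbf w)=\prod_{i:\,a_i=1}w_i\prod_{i:\,a_i=0}(1-w_i),\qquad M(\mathbf w,\mathbf x)=\sum_a A_a(\mathbf w)\,x_a .$$

This is the gadget of [BHLS26] without its scaling variable. The third property below also appears in their upper bound.

**Lemma 2.2.** *The following hold over every field.*

1. *For $b\in\{0,1\}^\ell$, the value $A_a(b)$ is $1$ if $a=b$ and $0$ otherwise.*
2. *$\sum_aA_a=1$ as a polynomial.*
3. *Let $a\ne b$, and let $i=i(a,b)$ be the first position where they differ. Then $A_aA_b=-(w_i^2-w_i)B_{a,b}$, where $B_{a,b}$ is a product of $2\ell-2$ affine forms.*

*Proof.* The first item is immediate. For the second, expand $\prod_i\big(w_i+(1-w_i)\big)$. For the third, position $i$ contributes the factor $w_i(1-w_i)$ to $A_aA_b$, and $B_{a,b}$ is the product of the other factors. ∎

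### 2.2 Proof of Theorem 1.4

**Unsatisfiable instance.** Let
$$f_1=\sum_aA_a(\mathbf w)\,x_a,\qquad f_2=1-\sum_aA_a(\mathbf w)\,x_ax'_a .$$
Both are multilinear. At a Boolean point with address $a$, they equal $x_a$ and $1-x_ax'_a$. These values are Boolean and cannot both be zero.

We use placeholders $y_1,y_2$ for these axioms, and $\mathbf u,\mathbf u',\mathbf v$ for the Boolean axioms of $\mathbf x,\mathbf x',\mathbf w$. The next two lemmas give the two parts of the theorem.

#### 2.2.1 Upper bound for IPS

**Lemma 2.3** (Upper bound). *The formula*
$$P=y_2+\sum_bA_b\,x'_b\,y_1+\sum_{a\ne b}B_{a,b}\,x_a\,(x'_b-x'_a)\,v_{i(a,b)}$$
*is an IPS refutation of the instance.*

*Proof.* The formula vanishes when the placeholders are zero. By Lemma 2.2(2),
$$M(\mathbf w,\mathbf x')f_1+f_2-1=\sum_{a,b}A_aA_b\,x_ax'_b-\sum_{a,b}A_aA_b\,x_ax'_a=\sum_{a\ne b}A_aA_b\,x_a(x'_b-x'_a).$$
By Lemma 2.2(3), substituting $v_i=w_i^2-w_i$ turns the last sum in $P$ into the negative of this expression. So substituting all the axioms into $P$ gives $1$. ∎

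The formula $P$ is a sum of $O(n^2)$ products of at most $2\ell+1$ affine forms, and it is linear in the placeholders.

#### 2.2.2 Lower bound for Geometric IPS

**Lemma 2.4** (Lower bound). *Every nonzero polynomial $C$ satisfying*
$$C(f_1,f_2,\mathbf x^2-\mathbf x,\mathbf x'^2-\mathbf x',\mathbf w^2-\mathbf w)=0\tag{1}$$
*has degree at least $2^n$.*

*Proof.* Let $K=\mathbb F(\mathbf w,\mathbf x,\mathbf x')$ and
$$G(y_1,y_2)=C(y_1,y_2,\mathbf x^2-\mathbf x,\mathbf x'^2-\mathbf x',\mathbf w^2-\mathbf w)\in K[y_1,y_2].$$
The Boolean axioms are nonconstant polynomials in distinct variables, so they are algebraically independent. Hence $G\neq0$.

For a set $S$ of addresses, let $x_a^S=1-x_a$ if $a\in S$, and $x_a^S=x_a$ otherwise. Define $x_a'^{\,T}$ in the same way. Put
$$p_S=\sum_aA_a\,x_a^S,\qquad q_{S,T}=1-\sum_aA_a\,x_a^S\,x_a'^{\,T}.$$
Replacing $\mathbf x,\mathbf x'$ by $\mathbf x^S,\mathbf x'^{\,T}$ leaves the Boolean axioms unchanged. So (1) gives $G(p_S,q_{S,T})=0$ for all $S$ and $T$.

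The $2^n$ elements $p_S$ of $K$ are distinct, since setting $\mathbf w=a$ in $p_S$ reveals whether $a\in S$. For fixed $S$, the $2^n$ elements $q_{S,T}$ are distinct for the same reason.

Suppose that $\deg G<2^n$. Each $G(p_S,y_2)$ has $2^n$ roots, so it is the zero polynomial. Every coefficient of $G$, viewed as a polynomial in $y_2$, therefore vanishes at all $2^n$ points $y_1=p_S$. This forces $G=0$, a contradiction. ∎

## 3 Separation on CNFs

We begin with a standard lemma, which lets a single point serve many identity tests.

**Lemma 3.1.** *Let $g_1,\dots,g_T\in\mathbb F[\mathbf x]$ be nonzero polynomials of degree at most $D$, and let $K\supseteq\mathbb F$ be a field with more than $TD$ elements. Then there is a point $\boldsymbol\xi$ over $K$ at which no $g_i$ vanishes.*

*Proof.* The product of the $g_i$ is nonzero and has degree less than $|K|$. So it does not vanish at all points over $K$. ∎

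### 3.1 Geometric IPS versus Frege

We first deduce the main theorem from Theorem 1.7.

*Proof of Theorem 1.6.* Take $\alpha_n$ and $\beta_n$ from Theorem 1.2. Convert them to 3-CNFs $\mathcal A_n$ and $\mathcal B_n$ by the Tseitin encoding, using disjoint sets of new variables. The only shared variables are still $\mathbf z$.

For every $\mathbf c$, the formula $\mathcal A_n(\cdot,\mathbf c)$ is satisfiable exactly when $\alpha_n(\cdot,\mathbf c)$ is, and likewise for $\mathcal B_n$ and $\beta_n$. So the two pairs have the same interpolants.

From the Tseitin clauses, Frege derives in polynomial size that each new variable is equivalent to its subformula. It thus derives $\alpha_n\wedge\beta_n$, and refutes $\mathcal A_n\wedge\mathcal B_n$ in polynomial size. Together with Theorem 1.3, this gives the first item.

Polynomial-size geometric refutations would give polynomial-size interpolants by Theorem 1.7. This contradicts Theorem 1.2 and proves the second item. ∎

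### 3.2 Proof of Theorem 1.7

Write $\mathbf f(\mathbf x,\mathbf z)$ and $\mathbf g(\mathbf x',\mathbf z)$ for the clause polynomials of $\mathcal A$ and $\mathcal B$. The refutation $C$ satisfies $C(\mathbf 0)=1$ and
$$C\big(\mathbf f(\mathbf x,\mathbf z),\ \mathbf g(\mathbf x',\mathbf z),\ \mathbf x^2-\mathbf x,\ \mathbf x'^2-\mathbf x',\ \mathbf z^2-\mathbf z\big)=0.\tag{2}$$
Define
$$I(\mathbf z,\mathbf x)=C\big(\mathbf f(\mathbf x,\mathbf z),\ \mathbf 0,\ \mathbf x^2-\mathbf x,\ \mathbf 0,\ \mathbf 0\big).$$
Let $Z_1$ be the set of Boolean assignments $\mathbf c$ to $\mathbf z$ for which $\mathcal A(\cdot,\mathbf c)$ is satisfiable. Let $Z_0$ be the set for which $\mathcal B(\cdot,\mathbf c)$ is satisfiable.

**Lemma 3.2.** *Over every field, the polynomial $I(\mathbf c,\mathbf x)$ is nonzero for $\mathbf c\in Z_1$ and zero for $\mathbf c\in Z_0$.*

*Proof.* Let $\mathbf c\in Z_1$, with satisfying assignment $\mathbf a$. Then $\mathbf f(\mathbf a,\mathbf c)=\mathbf 0$ and $\mathbf a^2-\mathbf a=\mathbf 0$. So $I(\mathbf c,\mathbf a)=C(\mathbf 0)=1$.

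Let $\mathbf c\in Z_0$, with satisfying assignment $\mathbf b$. Substitute $\mathbf x'=\mathbf b$ and $\mathbf z=\mathbf c$ in (2), keeping $\mathbf x$ as indeterminates. The second, fourth and fifth blocks of arguments become zero, and the identity reads $I(\mathbf c,\mathbf x)=0$. ∎

It remains to carry out this zero test with a Boolean circuit. The polynomial $I$ has a circuit with $t=O(s+L)$ nodes in which gates have fan-in two, constants occur only at leaves, and every variable has a leaf. In particular, $\deg I\le2^t$ and $|Z_1|\le2^t$.

**Case 1: $\mathbb F$ is finite.** Take an extension $K$ with $2^{2t}<|K|\le|\mathbb F|\cdot2^{2t}$. By Lemmas 3.1 and 3.2, there is a point $\boldsymbol\xi$ over $K$ such that
$$I(\mathbf c,\boldsymbol\xi)\ne0\quad(\mathbf c\in Z_1),\qquad I(\mathbf c,\boldsymbol\xi)=0\quad(\mathbf c\in Z_0).\tag{3}$$
The Boolean circuit has $\boldsymbol\xi$ hard-wired. On input $\mathbf c$, it evaluates $I(\mathbf c,\boldsymbol\xi)$ gate by gate and accepts if the result is nonzero. Elements of $K$ have $O(t)$ bits, so the circuit has size $\mathrm{poly}(t)$.

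**Case 2: $\mathbb F$ has characteristic zero.** We move the constants to a small prime field by the method of Koiran [Koi96] and Bürgisser [Bür00]. The *weight* of an integer polynomial is the sum of the absolute values of its coefficients. We write $\pi(X)$ for the number of primes up to $X$.

**Theorem 3.3** ([Bür00, Theorem 4.1]). *Assume GRH. Consider a system of integer polynomial equations in $\nu$ unknowns, of degree at most $d$ and weight at most $W$, where $d\ge\nu$. If it has a complex solution, then the number of primes $p\le X$ for which it has a solution in $\mathbb F_p$ is at least*
$$\frac{\pi(X)}{d^{O(\nu)}}-\sqrt X\,\log(WX).$$

Since $\mathbb F$ is infinite, (3) holds for some $\boldsymbol\xi$ over $\mathbb F$. Replace the constants in the circuit for $I$ by new variables $\boldsymbol\gamma$. This gives an integer polynomial $\widehat I(\mathbf z,\mathbf x,\boldsymbol\gamma)$. By induction on the nodes, it has degree at most $2^t$ and weight at most $2^{2^t}$.

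Consider the following system in the unknowns $\mathbf x,\boldsymbol\gamma,\eta$:
$$\widehat I(\mathbf c,\mathbf x,\boldsymbol\gamma)=0\quad(\mathbf c\in Z_0),\qquad \eta\prod_{\mathbf c\in Z_1}\widehat I(\mathbf c,\mathbf x,\boldsymbol\gamma)=1.$$
By (3) it has a solution in $\mathbb F$. That solution lies in a finitely generated subfield, which embeds in $\mathbb C$.

Theorem 3.3 applies with $\nu\le t+1$, $d=2^{2t}+1$ and $W=2^{2^{2t}}+1$. Its bound is positive for $X=2^{\kappa t^2}$, where $\kappa$ is a sufficiently large constant. So the system has a solution $(\bar{\mathbf x},\bar{\boldsymbol\gamma},\bar\eta)$ modulo a prime $p$ with $O(t^2)$ bits.

The Boolean circuit evaluates $\widehat I(\mathbf c,\bar{\mathbf x},\bar{\boldsymbol\gamma})$ modulo $p$ and accepts if the result is nonzero. It has size $\mathrm{poly}(t)$, accepts $Z_1$ and rejects $Z_0$. This completes the proof of Theorem 1.7. ∎

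### 3.3 Proof of Theorem 1.8

By Lemma A.1, every family of unsatisfiable CNFs of polynomial length has geometric refutations whose polynomials form a family in $\mathsf{VNP}$. This proves the first statement.

The second statement follows from interpolation by a standard argument (see [Kra97, BPR00]). Suppose that $\mathbb F$ is finite and Geometric IPS is polynomially bounded. Encode 3-CNFs by bit strings, and let ill-formed strings stand for a fixed satisfiable formula. Fix an input length $k$. Every unsatisfiable $\varphi\in\{0,1\}^k$ has a refutation with a description $\rho$ of $\mathrm{poly}(k)$ bits.

Checking $\rho$ takes one evaluation at the origin and one identity test. Over all pairs $(\varphi,\rho)$, these tests involve $2^{\mathrm{poly}(k)}$ polynomials of degree $2^{\mathrm{poly}(k)}$. By Lemma 3.1, a single point over an extension of degree $\mathrm{poly}(k)$ decides all of them. So refutations can be checked by a polynomial-size Boolean circuit.

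Let $\mathcal A$ be the Tseitin encoding of "$\mathbf a$ satisfies $\varphi$". Let $\mathcal B$ be that of "$\rho$ is a geometric refutation of $\varphi$". The only shared variables are the bits of $\varphi$. By soundness, $\mathcal A\wedge\mathcal B$ is unsatisfiable, so it has a polynomial-size geometric refutation. Theorem 1.7 gives a polynomial-size interpolant.

For each $\varphi$, exactly one of $\mathcal A$ and $\mathcal B$ is satisfiable. So the interpolant decides 3-SAT on inputs of length $k$. ∎

## Appendix A: Geometric refutations of CNFs

We construct geometric refutations of CNFs. They show that Theorem 1.6 has no proof by degree alone, and that Geometric IPS has short refutations of nontrivial formulas.

Fix an unsatisfiable CNF of length $L$ with clause polynomials $c_1,\dots,c_m$. Let $S_j\subseteq[n]$ index the variables of clause $j$. We work in the ring
$$R=\mathbb F[\mathbf y,\mathbf u][r_1,\dots,r_n]\big/\big(r_i^2-r_i-u_i:\ i\in[n]\big).$$
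Each element of $R$ has a unique representative that is multilinear in $\mathbf r$. Two kinds of substitution respect the defining relations:

- The *origin* sets all of $\mathbf y,\mathbf u,\mathbf r$ to zero.
- A *branch* sets $y_j=c_j(\mathbf x)$ and $u_i=x_i^2-x_i$, and sets each $r_i$ to either $x_i$ or $1-x_i$.

Define univariate polynomials by $Q_0=Q_1=1$ and $Q_e(u)=Q_{e-1}(u)+u\,Q_{e-2}(u)$. For $J\subseteq[m]$, let $d_i(J)=|\{j\in J:i\in S_j\}|$.

**Lemma A.1.** *Over every field, the polynomial*
$$C(\mathbf y,\mathbf u)=\sum_{J\subseteq[m]}\ \prod_{j\notin J}(-y_j)\ \prod_{i=1}^nQ_{d_i(J)}(u_i)$$
*satisfies the two conditions of a geometric refutation. It has degree at most $L$. It is also a sum, over $m$ Boolean variables, of a polynomial of degree and circuit size $\mathrm{poly}(L)$.*

*Proof.* Let
$$\Theta=\prod_{j=1}^m\Big(\prod_{i\in S_j}(1-r_i)-y_j\Big)\in R.$$
In $R$ we have $(1-r_i)^2=(1-r_i)+u_i$. So the $\mathbf r$-free coefficient of the representative of $(1-r_i)^e$ is $Q_e(u_i)$. Expanding the product shows that $C$ is the $\mathbf r$-free coefficient of the representative of $\Theta$. At the origin $\Theta=1$, so $C(\mathbf 0,\mathbf 0)=1$.

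Given a branch, define an assignment by $a_i=0$ if $r_i=x_i$, and $a_i=1$ if $r_i=1-x_i$. This assignment falsifies some clause $j$. A positive literal of that clause has $a_i=0$ and contributes $1-x_i=1-r_i$ to $c_j$. A negative literal has $a_i=1$ and contributes $x_i=1-r_i$. Hence the $j$-th factor of $\Theta$ vanishes on the branch.

Now substitute the axioms for $\mathbf y$ and $\mathbf u$ in the representative of $\Theta$. The result is a multilinear polynomial in $\mathbf r$ over $\mathbb F(\mathbf x)$ that vanishes on the grid $\prod_i\{x_i,1-x_i\}$. It is therefore zero, and in particular $C(\mathbf c(\mathbf x),\mathbf x^2-\mathbf x)=0$.

The degree bound follows from $\deg Q_e\le e/2$. Finally, let $\mathbf e\in\{0,1\}^m$ be the indicator vector of $J$. Then
$$\prod_{j\notin J}(-y_j)=\prod_j\big(e_j-(1-e_j)y_j\big),$$
and $Q_{d_i(J)}(u_i)$ is the top-left entry of
$$\prod_{j:\,i\in S_j}\left(e_j\begin{pmatrix}1&u_i\\1&0\end{pmatrix}+(1-e_j)\begin{pmatrix}1&0\\0&1\end{pmatrix}\right).$$
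These expressions have degree and circuit size $\mathrm{poly}(L)$. ∎

**Lemma A.2.** *If the CNF has a resolution refutation with $T$ clauses, each of width at most $w$, then it has a geometric refutation of size $2^{O(w)}T$ over every field.*

*Proof.* A branch *matches* a clause $D$ if it sets $r_i=x_i$ for the positive literals of $D$ and $r_i=1-x_i$ for the negative ones. For each clause $D$ of the refutation, we construct $\theta_D\in R$ with three properties:

- It involves $r_i$ only for variables of $D$.
- It equals $1$ at the origin.
- It vanishes on every branch that matches $D$.

For the $j$-th input clause, take the $j$-th factor of $\Theta$.

Let $D$ be the resolvent of $D_1$ and $D_2$ on $x_i$. Write $\theta_{D_1}\theta_{D_2}=\lambda+\mu r_i$, where $\lambda$ and $\mu$ are free of $r_i$, and set $\theta_D=\lambda$. The first two properties are immediate.

Take a branch that matches $D$. With either value of $r_i$ it matches $D_1$ or $D_2$, so the product vanishes. On this branch we thus have $\lambda+\mu x_i=\lambda+\mu(1-x_i)=0$. Since $x_i\ne1-x_i$ as polynomials, $\lambda=\mu=0$ there.

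We compute each $\theta_D$ as a list of at most $2^w$ coefficients in $\mathbb F[\mathbf y,\mathbf u]$, using $2^{O(w)}$ operations per clause. The element attached to the empty clause lies in $\mathbb F[\mathbf y,\mathbf u]$ and is a geometric refutation. ∎
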